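\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}
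\title{Sharp non-uniqueness and large time behavior for the forced FENE dumbbell model near equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\hrule

\begin{abstract}
We study the finite extensible nonlinear elastic (FENE) dumbbell model with the full drag term, no center-of-mass diffusion and a body force $\dv F$. We prove that its free-energy weak solutions are not unique, already in dimension two. We construct two solutions which start from equilibrium, have small $C^{1,\alpha}$ velocities and satisfy the energy equality. For $0<\sigma\leq1$, this happens with $F\in L^\infty_tW^{\sigma,q}_x$ whenever $\sigma<\max\{\frac12,\frac dq\}$, while solutions with Lipschitz velocity are unique if $\sigma>\max\{\frac12,\frac dq\}$. The exponent $\frac12$ also governs the large time behavior on the two-dimensional torus. Two flows with the same force which stay close to equilibrium in $C^{1,\alpha}\times C^\alpha$ approach each other exponentially if $\alpha>\frac12$. If $\alpha<\frac12$, a smooth steady force can sustain two different steady flows which are arbitrarily close to equilibrium.
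\end{abstract}

\tableofcontents

\section{Introduction}
This paper is concerned with the FENE dumbbell model of a dilute polymer solution \cite{Bird,Doi}, driven by a body force:
\begin{align}\label{eq0}
\left\{
\begin{array}{l}
u_t+u\cdot\nabla u-\nu\Delta u+\nabla P=\dv\tau+f,\qquad \dv u=0,\\[1ex]
\psi_t+u\cdot\nabla\psi=\dv_R[-(\nabla u)R\,\psi+\nabla_R\psi+\psi\nabla_R\cU],\\[1ex]
\tau=\int_B R\otimes\nabla_R\cU\,(\psi-\psi_\infty)\,dR.
\end{array}
\right.
\end{align}
The unknowns are the velocity $u(t,x)$, the pressure $P(t,x)$ and the probability density $\psi(t,x,R)$ of the elongation $R\in B=B(0,1)\subset\R^d$. The flux in brackets has no normal component on $\partial B$. The viscosity $\nu>0$ is arbitrary, the spring potential is $\cU=-k\log(1-|R|^2)$, and $\psi_\infty=e^{-\cU}/\int_Be^{-\cU}dR$ is the equilibrium density. Our conventions are $(\nabla u)_{ij}=\partial_ju_i$ and $(\dv\tau)_i=\partial_j\tau_{ij}$.

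With $f=\dv F$ and $\psi=\psi_\infty(1+g)$, the system becomes
\begin{align}\label{eq1}
\left\{
\begin{array}{l}
u_t+u\cdot\nabla u-\nu\Delta u+\nabla P=\dv(\tau+F),\qquad \dv u=0,\\[1ex]
g_t+u\cdot\nabla g+\cL g=\nabla u:h+\cB_{\nabla u}g,\\[1ex]
\tau=\int_Bhg\,\psi_\infty dR,\qquad\int_Bg\,\psi_\infty dR=0,
\end{array}
\right.
\end{align}
where
$$h=\frac{2k\,R\otimes R}{1-|R|^2}-I,\qquad \cL g=-\frac{\dv_R(\psi_\infty\nabla_Rg)}{\psi_\infty},\qquad \cB_\kappa g=-\frac{\dv_R(\psi_\infty g\,\kappa R)}{\psi_\infty}.$$

Local strong solutions of dumbbell models of this kind were obtained by M. Renardy \cite{Renardy}, by B. Jourdain, T. Leli\`evre and C. Le Bris \cite{JLL}, and by H. Zhang and P. Zhang \cite{ZZ}. N. Masmoudi \cite{M08} treated all $k>0$ and proved global well-posedness near equilibrium. For the co-rotation model in the plane, smooth solutions of any size are global \cite{LZZ,M08}. For the full drag term, Masmoudi \cite{M13} constructed global free-energy weak solutions, the counterpart of Leray's solutions. Planar Leray solutions are unique for every force in $L^2_tH^{-1}_x$ \cite{LP}. To our knowledge, the corresponding question for \eqref{eq0} has been open.

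The decay of unforced solutions was studied by M. Schonbek \cite{Schonbek} and by W. Luo and Z. Yin \cite{LY}. Z. Luo, W. Luo and Z. Yin \cite{LLY} obtained the Navier--Stokes rate $(1+t)^{-d/4}$ for small strong solutions with the full drag term. Much less is known about driven flows. B. Jourdain, C. Le Bris, T. Leli\`evre and F. Otto \cite{JLLO} studied convergence to a non-equilibrium steady state and obtained partial results under smallness assumptions; see also \cite{ACM}. For a Newtonian fluid, a steady flow of small Reynolds number attracts all other flows \cite{Serrin}. For Oldroyd-B fluids, the energy method behind this fact is known to fail \cite{DES}.

The decay results suggest that a FENE fluid near equilibrium behaves like a Newtonian one. We show that under forcing this fails for both uniqueness and large time stability, and we determine the regularity at which it fails. Uniqueness is lost for solutions with small $C^1$ velocity and a force in $L^\infty_tL^p_x$, for any $p<d$. Convergence to a single steady state is lost for smooth forces, at arbitrarily small Reynolds and Weissenberg numbers. The precise statements are Theorems \ref{th1}--\ref{th3}.

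The closest non-uniqueness results are those of M. Vishik \cite{Vishik} for the forced Euler equations and of D. Albritton, E. Bru\'e and M. Colombo \cite{ABC} for forced Leray solutions in $\R^3$. See also \cite{BHP} for forced convex integration, \cite{MS} for the planar Navier--Stokes equations outside the energy class, and \cite{LQZZ} for weak solutions of hyper-viscous compressible Oldroyd models. In Newtonian fluids a Lipschitz bound on the velocity implies uniqueness, so the mechanism here must be different. In the opposite direction, P. Constantin, W. Sun and J. La \cite{CS,C15,CL} proved uniqueness for unforced Oldroyd-B type systems with $C^{1,\alpha}$ velocity and $C^\alpha$ stress, by a Lagrangian method. Our construction shows that for $\alpha<\frac12$ their conclusion does not extend to forces with $F\in C^\alpha$.

Let us describe the idea. A shear flow oscillating in $x_1$ with frequency $K$ gives the polymers a strain $\gamma\cos(Kx_1)$. This creates a normal stress whose mean is of order $\gamma^2$. As in \cite{Vishik,ABC}, we define the force so that a chosen flow, here the shear flow, is an exact solution. In particular the force balances the mean stress. Suppose now that the fluid drifts across the oscillations. The polymers then feel a rapidly alternating shear and are hardly strained. Their mean stress disappears, and the part of the force which balanced it drives a flow of order $\gamma^2$. We arrange the geometry so that this flow is the assumed drift. The drift is fast enough when $K\gamma^2\gg1$, which explains the exponent $\frac12$. The dependence of a mean stress on the mean velocity relative to a small-scale force is familiar from the anisotropic kinetic alpha effect of U. Frisch, Z.-S. She and P.-L. Sulem \cite{FSS}. We use an elastic and nonlinear version of it, and find the second solution by Schauder's theorem.

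Section 2 contains the notation, some lemmas and the main results. In Section 3 we construct the two solutions. In Section 4 we prove uniqueness above the threshold. Section 5 deals with the large time behavior.

\section{Preliminaries and main results}
Throughout the paper we assume that
\begin{align}\label{hyp}
d=2\ \text{and}\ k>1,\qquad\text{or}\qquad d\geq3\ \text{and}\ k>3.
\end{align}
The variable $x$ belongs to $\R^d$, except when we work on $\T^2=(\R/2\pi\mathbb Z)^2$. We write $\|\cdot\|_p$ for the $L^p_x$ norm, $[\cdot]_\alpha$ for the H\"older seminorm and $\mathbb P$ for the Leray projection. For matrices, $A\simeq A'$ means that $A-A'$ is a multiple of $I$; such a difference is removed by $\mathbb P\dv$. We put $E=e_2\otimes e_1$, so that $ER=R_1e_2$ and $E^2=0$.

Let $\cH=L^2(B,\psi_\infty dR)$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$, and let $\cV=\{g\in\cH:\nabla_Rg\in\cH\}$. The operators in \eqref{eq1} are understood weakly:
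$$\langle\cL g,\phi\rangle=\langle\nabla_Rg,\nabla_R\phi\rangle,\qquad\langle\cB_\kappa g,\phi\rangle=\langle g\,\kappa R,\nabla_R\phi\rangle,\qquad\phi\in\cV.$$
We have $\cB_\kappa1=\kappa:h$ and $\langle h,1\rangle=0$. Moreover $h\in\cH$ if $k>1$, and $h\in\cV$ if $k>3$.

Let $F\in L^2(0,T;L^2)$. A \emph{Lipschitz solution} on $[0,T]$ is a weak solution of \eqref{eq1} with $1+g\geq0$ and
$$u\in L^\infty(0,T;L^2\cap W^{1,\infty})\cap L^2(0,T;H^1),\qquad g\in L^\infty(0,T;L^2(\cH))\cap L^2(0,T;L^2(\cV)).$$
The flow $X$ of such a velocity is bi-Lipschitz and preserves measure. Hence the second equation of \eqref{eq1} is equivalent to
\begin{align}\label{path}
g'+\cL g=\kappa:h+\cB_\kappa g,\qquad\kappa(t)=\nabla u(t,X(t)),
\end{align}
along almost every trajectory. This linear problem has a unique solution in $C_t\cH\cap L^2_t\cV$. Testing it with the negative part of $1+g$ shows that $1+g\geq0$ is preserved. Testing it with $\log(1+g+\epsilon)$, letting $\epsilon\to0$, and testing the momentum equation with $u$, we see that every Lipschitz solution satisfies the free-energy equality
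\begin{align}\label{energy}
\Big[\frac12\|u\|_2^2+\iint\psi\log\frac{\psi}{\psi_\infty}\Big]_0^t+\int_0^t\Big(\nu\|\nabla u\|_2^2+4\iint\psi_\infty|\nabla_R\sqrt{1+g}|^2\Big)=-\int_0^t\!\!\int F:\nabla u.
\end{align}

\begin{lemm}[\cite{M08}]\label{Poincare}
There is $\mu>0$ such that $8\mu\|g\|^2\leq\|\nabla_Rg\|^2$ for all $g\in\cV$ with $\langle g,1\rangle=0$.
\end{lemm}

We shall often use the following consequence of Young's inequality. If
$\langle y'+\cL y-\cB_\kappa y,\phi\rangle=\langle y_0,\phi\rangle+\langle Y,\nabla_R\phi\rangle$ for all $\phi\in\cV$, then
\begin{align}\label{basic}
\frac d{dt}\|y\|^2+\|\nabla_Ry\|^2\leq2|\kappa|^2\|y\|^2+2\|Y\|^2+2\|y_0\|\|y\|.
\end{align}

Let $g[\kappa]$ be the solution of \eqref{path} with $g(0)=0$, and put $|\kappa|_t=\|\kappa\|_{L^2(0,t)}$. The linear part of $g[\kappa]$ is $g_1(t)=\int_0^te^{-(t-s)\cL}(\kappa(s):h)ds$. We denote by $\cN[\kappa]$ the trace-free part of $\langle h,g[\kappa]-g_1\rangle$. Since $\cL$ commutes with orthogonal maps, the tensor $\langle h_{ij},e^{-t\cL}h_{i'j'}\rangle$ is isotropic. So for trace-free $\kappa$,
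\begin{align}\label{split}
\langle h,g[\kappa](t)\rangle\simeq\int_0^tG(t-s)(\kappa+\kappa^T)(s)ds+\cN[\kappa](t),\qquad G(t)=\langle h_{12},e^{-t\cL}h_{12}\rangle.
\end{align}
The function $G$ is continuous on $[0,\infty)$, and $0<G(t)\leq Ce^{-8\mu t}$.

\begin{lemm}\label{stress}
Let $t\leq1$ and $|\kappa|_t,|\tilde\kappa|_t,|b|_t\leq1$, where $b$ is scalar. Then
\begin{align}
\|g[\kappa](t)-g[\tilde\kappa](t)\|&\leq C\sqrt t\,|\kappa-\tilde\kappa|_t,\label{s1}\\
|\cN[\kappa](t)-\cN[\tilde\kappa](t)|&\leq C\sqrt t\,(|\kappa|_t+|\tilde\kappa|_t)|\kappa-\tilde\kappa|_t.\label{s2}
\end{align}
Moreover, there is a constant symmetric trace-free matrix $S\neq0$ such that
\begin{align}\label{s3}
\Big|\cN[bE](t)-\Big(\int_0^tb\,ds\Big)^2S\Big|\leq o(1)\,t|b|_t^2+C\sqrt t\,|b|_t^3,
\end{align}
where $o(1)\to0$ as $t\to0$, independently of $b$.
\end{lemm}
\begin{proof}
Write $g=g[\kappa]$ and $\tilde g=g[\tilde\kappa]$. By \eqref{basic} and Gronwall's inequality, $\sup_{[0,t]}\|g\|\leq C\sqrt t|\kappa|_t$, and likewise for $\tilde g$. The difference $g-\tilde g$ satisfies \eqref{basic} with $y_0=(\kappa-\tilde\kappa):h$ and $Y=\tilde g(\kappa-\tilde\kappa)R$. This gives \eqref{s1}. Next, $(\partial_t+\cL)(g-g_1)=\cB_\kappa g$. Applying \eqref{basic} to $(g-g_1)-(\tilde g-\tilde g_1)$, with no drift and $Y=(g\kappa-\tilde g\tilde\kappa)R$, gives \eqref{s2}. It also gives $\|g-g_1\|\leq C\sqrt t|\kappa|_t^2$.

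Let $(\partial_t+\cL)g_2=\cB_\kappa g_1$ and $g_2(0)=0$. Taking $Y=(g-g_1)\kappa R$, we get $\|g-g_1-g_2\|\leq C\sqrt t|\kappa|_t^3$. For $\kappa=bE$, Duhamel's formula yields
\begin{align}\label{Q}
\begin{split}
\langle h,g_2(t)\rangle&=\int_0^t\!\!\int_0^sQ(t-s,s-s')b(s)b(s')ds'ds,\\
Q_{ij}(a,a')&=\langle R_1e^{-a'\cL}h_{12},\partial_{R_2}e^{-a\cL}h_{ij}\rangle.
\end{split}
\end{align}
The reflections $R_i\mapsto-R_i$ show that $Q$ is diagonal. The operator $D=R_1\partial_{R_2}-R_2\partial_{R_1}$ commutes with $e^{-a\cL}$, and $D(h_{22}-h_{11})=4h_{12}$. Symmetrizing in $R_1$ and $R_2$, we find
\begin{align}\label{LM}
(Q_{22}-Q_{11})(a,a')=\frac12\langle e^{-a'\cL}h_{12},De^{-a\cL}(h_{22}-h_{11})\rangle=2G(a+a').
\end{align}
This is a form of the Lodge--Meissner relation \cite{LM}.

The trace-free part $Q^\circ$ of $Q$ extends continuously to $(0,0)$. For $d=2$ this follows from \eqref{LM}, which gives $Q^\circ=G(a+a')\,\mathrm{diag}(-1,1)$. For $d\geq3$ it follows from $h\in\cV$ and the strong continuity of $e^{-a\cL}$ on $\cV$. Hence \eqref{s3} holds with $S=\frac12Q^\circ(0,0)$. Finally $S_{22}-S_{11}=G(0)>0$.
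\end{proof}

For a matrix field $H$ on $(0,T)\times\R^d$, set
$$\cT[H](t)=\int_0^te^{\nu(t-s)\Delta}\,\mathbb P\dv H(s)\,ds.$$
The kernel $\cO(t,x)=t^{-\frac{d+1}2}\cO(1,x/\sqrt t)$ of $e^{\nu t\Delta}\mathbb P\dv$ satisfies $|\nabla^j\cO|\leq C_j(\sqrt t+|x|)^{-d-1-j}$, and $\nabla\cT$ is bounded on $L^q_{t,x}$ for $1<q<\infty$; see \cite{LR}.

\begin{lemm}\label{Stokes}
Let $0\leq t'\leq t\leq1$, $\ell>0$ and $L\geq2$. With suprema taken over $(0,t)$,
\begin{align}
\|\cT[H](t)\|_\infty&\leq C\ell\sup\big(\|H\|_\infty+\ell^{-d}\|H\|_1\big),\label{t1}\\
\|\nabla\cT[H](t)\|_\infty&\leq C\sup\big(\|H\|_\infty\log L+L^{-\alpha}[H]_\alpha\big),\qquad0<\alpha\leq1,\label{t2}\\
[\nabla\cT[H](t)]_\alpha&\leq C\sup\,[H]_\alpha,\qquad0<\alpha<1,\label{t3}\\
\|\cT[H](t)-\cT[H](t')\|_\infty&\leq C\sqrt{t-t'}\,\sup\|H\|_\infty,\label{t4}\\
\|\cT[H](t)\|_2^2+\int_0^t\|\nabla\cT[H]\|_2^2ds&\leq C\int_0^t\|H\|_2^2ds.\label{t5}
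\end{align}
\end{lemm}
\begin{proof}
The kernel bounds and $\int\nabla\cO\,dx=0$ give
\begin{align*}
\|\cO(s)*H\|_\infty&\leq C\min\{s^{-\frac12}\|H\|_\infty,\,s^{-\frac{d+1}2}\|H\|_1\},\\
\|\nabla^j\cO(s)*H\|_\infty&\leq Cs^{-\frac{1+j}2}\min\{\|H\|_\infty,\,s^{\frac\alpha2}[H]_\alpha\},\qquad j=1,2.
\end{align*}
Also $\partial_s\cO=\nu\Delta\cO$. To obtain \eqref{t1}--\eqref{t4}, split the time integral at $s=\ell^2$, $L^{-2}$, $|x-x'|^2$ and $t-t'$ respectively. Inequality \eqref{t5} is the energy estimate.
\end{proof}

The function $\int_0^\infty\cO(s,y)ds$ is the kernel of $(-\nu\Delta)^{-1}\mathbb P\dv$. Differentiating the fundamental solution of the Stokes system and using $S=S^T$, $\tr S=0$, we get
\begin{align}\label{Phi}
\int_0^\infty\cO(s,y)S\,ds=-2\Phi(y),\qquad\Phi(y)=\frac{d}{4\nu|\mathbb S^{d-1}|}\,\frac{(y\cdot Sy)\,y}{|y|^{d+2}}.
\end{align}
The next lemma provides a stress which drives fluid in the direction $\pm e_1$ at every point of its own support.

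\begin{lemm}\label{plates}
There is a nonzero $\chi\in C_c^\infty(\{\frac12<|y|<1\})$ such that the first component of the smooth bounded field $V=\Phi*\chi^2$ does not vanish on $\supp\chi$.
\end{lemm}
\begin{proof}
The location of the support can be arranged at the end by a dilation and a translation. Since $S\neq0$ and $\Phi$ is odd, there are $y^0$ and $0<\rho<|y^0|/4$ such that $|\Phi_1|\geq c>0$ on the balls $B(\pm y^0,4\rho)$. Write $y=(y_1,y')$, and take nonzero $\phi\in C_c^\infty(-1,1)$ and $\varphi\in C_c^\infty(\{|y'|<\rho\})$. For $\epsilon<\rho$ let
$$\chi_\epsilon(y)=\phi(y_1/\epsilon)\varphi(y'),\qquad\chi=\chi_\epsilon+\chi_\epsilon(\cdot-y^0).$$
Thus $\chi$ is supported on two disjoint thin plates. On either plate, the contribution of the other one to $V_1$ has modulus at least $c'\epsilon$. It remains to prove that $\|\Phi_1*\chi_\epsilon^2\|_\infty=o(\epsilon)$.

Let $a\neq0$. By central projection, $\int_{\R^{d-1}}\Phi_1(a,\xi)d\xi$ is a multiple of the integral of $\theta\cdot S\theta$ over a hemisphere. It vanishes because $\tr S=0$. Since $|\Phi_1(a,\xi)|\leq C|a|(|a|+|\xi|)^{-d}$, we may subtract $\varphi^2(y')$ and obtain
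$$\sup_{y'}\Big|\int\Phi_1(a,\xi)\varphi^2(y'-\xi)d\xi\Big|\leq C\int\frac{|a|\min\{1,|\xi|\}}{(|a|+|\xi|)^d}d\xi\longrightarrow0\qquad\text{as }a\to0.$$
For points of the plate only $|a|\leq2\epsilon$ occurs. Integrating in $a$ gives the bound $o(\epsilon)$ there, and the supremum above is needed only over the plate.
\end{proof}

We recall the existence theorem for weak solutions, in the form needed below.
\begin{theo}[\cite{M13}]\label{th0}
Let $f=0$, let $u_0\in L^2(\R^d)$ be divergence free, and let $\psi_0\geq0$ satisfy $\int_B\psi_0dR=1$ and
$$\iint\Big(\psi_0\log\frac{\psi_0}{\psi_\infty}-\psi_0+\psi_\infty+\psi_0\log^2\frac{\psi_0}{\psi_\infty}\Big)dRdx<\infty.$$
Then \eqref{eq0} has a global weak solution which satisfies \eqref{energy} with $\leq$ in place of equality.
\end{theo}

The main results are the following three theorems.

\begin{theo}[Non-uniqueness]\label{th1}
Assume \eqref{hyp} and $\nu>0$. Let $0<\sigma\leq1$, $1\leq q<\infty$ and
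$$\sigma<\max\Big\{\frac12,\frac dq\Big\}.$$
Then there is $\alpha\in(0,\frac12)$ with the following property. For every $\ep>0$ there are $T>0$, a compactly supported $F$, and two Lipschitz solutions $(u^1,g^1)$, $(u^2,g^2)$ of \eqref{eq1} on $[0,T]\times\R^d$ with zero initial data, such that $u^1(t)\neq u^2(t)$ for all $t\in(0,T]$ and
$$\sup_{[0,T]}\Big(\|F\|_{L^2\cap C^\alpha\cap W^{\sigma,q}}+\|u^i\|_{L^2\cap C^{1,\alpha}}+\|g^i\|_{L^2(\cH)\cap C^\alpha(\cH)}\Big)\leq\ep,\qquad i=1,2.$$
If $\sigma<\frac12$, every $\alpha\in(0,\frac12)$ is allowed.
\end{theo}

\begin{theo}[Uniqueness]\label{th2}
Assume \eqref{hyp} and $\nu>0$. Let $0<\sigma\leq1$, $q<\infty$ and $\sigma>\max\{\frac12,\frac dq\}$. Let
$$u_0\in L^2,\quad\nabla u_0\in W^{\sigma,q},\quad g_0\in L^2(\cH)\cap W^{\sigma,q}(\cH),\quad F\in L^2(0,T;L^2)\cap L^q(0,T;W^{\sigma,q}).$$
Then \eqref{eq1} has at most one Lipschitz solution on $[0,T]\times\R^d$ with data $(u_0,g_0)$.
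\end{theo}

\begin{theo}[Large time behavior]\label{th3}
Let $k>1$ and $\nu>0$. Consider \eqref{eq1} on $\T^2$, with velocities of mean zero.

{\rm(i)} Let $\frac12<\alpha<1$. There are $\ep,c,C>0$ such that any two global Lipschitz solutions with the same force and with
\begin{align}\label{small}
\sup_{t\geq0}\big(\|u^i\|_{C^{1,\alpha}}+\|g^i\|_{C^\alpha(\cH)}\big)\leq\ep,\qquad i=1,2,
\end{align}
satisfy $\|(u^1-u^2)(t)\|_{C^1}+\|(g^1-g^2)(t)\|_{L^\infty(\cH)}\leq Ce^{-ct}$.

{\rm(ii)} Let $0<\alpha<\frac12$. For every $\ep>0$ there is a time-independent $F\in C^\infty(\T^2)$ with $\|F\|_{C^\alpha}\leq\ep$ for which \eqref{eq1} has two steady solutions satisfying \eqref{small}, with $u^1\neq u^2$.
\end{theo}

\begin{rema}
Taking $\sigma=1$ in Theorem \ref{th1} gives $f\in L^\infty_t(L^p\cap H^{-1})$ for any prescribed $p<d$. For $d=2$, the Navier--Stokes equations with this force have exactly one Leray solution. For $d=3$ we may take $f\in L^\infty_tL^2_x$, which is contained in the class of forces used in \cite{ABC}. A polymer concentration $c$ in front of $\tau$ can be scaled out by changing $\nu$ into $\nu/c$, so the theorem applies at every positive concentration.
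\end{rema}

\begin{rema}
In Theorem \ref{th3}(ii), the Reynolds number $\|u\|_\infty/\nu$ and the Weissenberg number $\|\nabla u\|_\infty$ are both arbitrarily small. Hence no criterion involving only these two numbers can guarantee convergence to a given steady flow.
\end{rema}

\begin{rema}
The force is essential in our construction. We do not decide uniqueness of unforced weak solutions, global regularity for large smooth data in the plane, or the borderline cases $\sigma=\max\{\frac12,\frac dq\}$ and $\alpha=\frac12$.
\end{rema}

\section{The non-uniqueness}
In this section we prove Theorem \ref{th1}. Fix $m,n\geq2$ and $\alpha\in(0,\frac12)$ such that
\begin{align}\label{beta}
\beta:=m-\alpha(2m+n+2)\geq2.
\end{align}

\begin{prop}\label{pro1}
For all small $T>0$ there are $F$ and two Lipschitz solutions $(u^i,g^i)$ of \eqref{eq1} on $[0,T]\times\R^d$ with zero data, such that $u^1(t)\neq u^2(t)$ for $0<t\leq T$ and
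\begin{align}\label{size}
\|F\|_{L^2\cap C^\alpha}+\|u^i\|_{L^2\cap C^{1,\alpha}}+\|g^i\|_{L^2(\cH)\cap C^\alpha(\cH)}\leq Ct.
\end{align}
Moreover, $F(t,\cdot)$ vanishes for $|x|\geq t^n$, is locally Lipschitz for $x\neq0$, and
\begin{align}\label{Fbound}
|F|\leq C|x|^{\frac{m-1}n},\qquad|\nabla F|\leq C|x|^{-\frac{m+n+3}n}.
\end{align}
The constant $C$ does not depend on $T$.
\end{prop}
\begin{proof}
The amplitude of the strain, the size of its support and its frequency will be
$$\gamma(t)=t^m,\qquad\ell(t)=t^n,\qquad K(t)=\frac1{t^2\gamma^2\ell}.$$
They are evaluated at $t$ unless another time is shown. Note that $\gamma K^\alpha=t^\beta$, $K\ell=(t\gamma)^{-2}$ and $\log K=C\log\frac1t$. With $\chi$ and $V$ from Lemma \ref{plates}, the expected difference of the two velocities is
$$v(t,x)=\gamma^2\ell\,V(x/\ell).$$

\emph{Step 1. The oscillating flow.}
Choose $\eta\in C_c^\infty(\frac12,2)$ with $\sum_{j\in\mathbb Z}\eta^2(2^jt)=1$ for $t>0$. Put $K_j=K(2^{-j})$, $\nabla^\perp=(-\partial_2,\partial_1,0,\dots,0)$ and
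\begin{gather*}
A_j=\gamma\,\eta(2^jt)\chi(x/\ell),\qquad\Gamma=\sum_jA_j\cos(K_jx_1),\\
\Theta=-\sum_jK_j^{-2}A_j\cos(K_jx_1),\qquad w=\nabla^\perp\partial_t\Theta.
\end{gather*}
At each time at most two consecutive indices contribute, and for these $K_j$ is comparable to $K$. We have $|\partial_t^i\nabla^{i'}A_j|\leq C\gamma t^{-i}\ell^{-i'}$. Hence $w$ is divergence free, is supported in $\{\ell/2<|x|<\ell\}$, and satisfies
\begin{align}\label{w}
|w|\leq\frac{C\gamma}{tK}=Ct\gamma^3\ell,\qquad|\nabla w|\leq\frac{C\gamma}t,\qquad|\nabla^2w|\leq\frac{C\gamma K}t,\qquad|\nabla w-(\partial_t\Gamma)E|\leq Ct\gamma^3.
\end{align}
By interpolation, $[\nabla w]_\alpha\leq Ct^{\beta-1}$.

Let $\cZ$ be the set of divergence-free $z\in C([0,T];C^1_{loc}(\R^d))$ such that, for all $t$,
\begin{gather}
\|z\|_\infty\leq(1+\|V\|_\infty)\gamma^2\ell,\label{z0}\\
\|\nabla z\|_\infty\leq t^{-\frac14}\gamma,\qquad[\nabla z]_\alpha\leq t^{\beta-\frac14},\qquad\|z\|_2^2+\int_0^t\|\nabla z\|_2^2ds\leq t^{\frac12}\gamma^2\ell^d.\label{z1}
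\end{gather}
In the rest of the proof, constants are independent of $T$ and of $z\in\cZ$. The symbol $o(\cdot)$ refers to $t\to0$ and is uniform in $x$ and $z$.

Given $z\in\cZ$ and $(t,x)$, let $u=w+z$, let $X(s)$ be the trajectory of $u$ with $X(t)=x$, and let $\kappa(s)=\nabla u(s,X(s))$. Define
$$g_z(t,x)=g[\kappa](t),\qquad\tau_z=\langle h,g_z\rangle.$$
For small $T$ we have $|\kappa|_t\leq C\gamma t^{-1/2}\leq1$ and $|\nabla_xX|\leq C$. Therefore \eqref{s1} and the conservation of measure give
\begin{align}\label{crude}
\|\tau_z\|_\infty\leq C\gamma,\qquad[\tau_z]_\alpha\leq Ct^\beta,\qquad\|\tau_z\|_2\leq C\gamma\ell^{\frac d2}.
\end{align}
The same bounds hold for the $\cH$-valued function $g_z$. Integrating \eqref{basic} over all trajectories shows that $g_z\in L^2(0,T;L^2(\cV))$.

\emph{Step 2. The force and the first solution.}
Let $\tau_0$ be the stress corresponding to $z=0$, and set
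$$F=(\partial_t^2\Theta)(E-E^T)+w\otimes w-\nu\nabla w-\tau_0.$$
The divergence of the first term is $w_t$. Thus $u^1=w$, together with $g^1=g_z$ for $z=0$, is a Lipschitz solution of \eqref{eq1}.

A point with $|x|\geq\ell(t)$ has not met the support of $w$ up to time $t$, so $F(t,x)=0$ there. On the support of $\Theta$ the time $t$ is comparable to $|x|^{1/n}$. Since $\gamma/t=t^{m-1}$ and $\gamma K/t=t^{-(m+n+3)}$, the first three terms of $F$ satisfy \eqref{Fbound}. Moreover $|w|\leq C|x|$, so $|X(s)|$ stays comparable to $|x|$ along the trajectories of $w$. By \eqref{s1}, $\tau_0$ then satisfies \eqref{Fbound} as well.

The pair $(w+z,g_z)$ solves \eqref{eq1} with this same force provided that
\begin{align}\label{fix}
z=\cM(z):=\cT[\tau_z-\tau_0-H_z],\qquad H_z=u\otimes u-w\otimes w.
\end{align}
We shall find a fixed point close to $v$. From \eqref{w}--\eqref{z1},
\begin{align}\label{H}
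\|H_z\|_{C^\alpha}\leq C\gamma^3/t,\qquad\|H_z\|_1\leq Ct^{\frac12}\gamma^2\ell^d.
\end{align}
In particular $H_z$ satisfies the bounds \eqref{crude}, and $\cT[H_z]=o(\gamma^2\ell)$ by \eqref{t1}. Using \eqref{t2} with $L=K$, \eqref{t3} and \eqref{t5}, we find that the three quantities in \eqref{z1}, computed for $\cM(z)$, are at most
$$C\gamma\log K,\qquad Ct^\beta,\qquad Ct\gamma^2\ell^d.$$
So $\cM(z)$ satisfies \eqref{z1} if $T$ is small. The same is true of $-\cT[\tau_0]$.

\emph{Step 3. Expansion of the stress.}
Along the trajectory, write
$$\kappa=bE+\kappa',\qquad b(s)=(\partial_t\Gamma)(s,X(s)),\qquad\Gamma_z(t,x)=\int_0^tb(s)ds.$$
Thus $\Gamma_z$ is, to leading order, the shear strain experienced by the polymers. We claim that
\begin{align}\label{expansion}
\cT[\tau_z]=\cT[\Gamma_z^2S]+o(\gamma^2\ell).
\end{align}
Since $|X(s)-x|\leq Ct\gamma^2\ell\leq\ell$, the function $b$ vanishes if $|x|>2\ell$. By \eqref{w}, \eqref{z1} and the conservation of measure,
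\begin{align}\label{bk}
|b|_t\leq Ct^{-\frac12}\gamma\,\mathbf 1_{\{|x|\leq2\ell\}},\qquad|\kappa'|_t\leq Ct^{\frac14}\gamma,\qquad\int_{\R^d}|\kappa'|_t^2dx\leq Ct^{\frac12}\gamma^2\ell^d.
\end{align}

The linear term in \eqref{split} may be much larger than $\gamma^2$, but it is almost a symmetric gradient. Indeed, let
$$U(t,x)=\int_0^tG(t-s)u(s,X(s))ds.$$
From $\nabla_xX(s)=I-\int_s^t\kappa(s')\nabla_xX(s')ds'$ we get
$$\nabla U-\int_0^tG(t-s)\kappa(s)ds=-\int_0^t\!\!\int_s^tG(t-s)\kappa(s)\kappa(s')\nabla_xX(s')ds'ds.$$
Because $E^2=0$, the product $\kappa(s)\kappa(s')$ has no term quadratic in $b$. The right-hand side is therefore bounded by $Ct(|b|_t+|\kappa'|_t)|\kappa'|_t$. We combine this with \eqref{split}, with \eqref{s2} for $\tilde\kappa=bE$, and with \eqref{s3}. The result is
\begin{gather*}
\tau_z\simeq\nabla U+\nabla U^T+\Gamma_z^2S+\cE,\\
|\cE|\leq o(1)\,t|b|_t^2+C\sqrt t\,\big(|b|_t^3+|b|_t|\kappa'|_t+|\kappa'|_t^2\big).
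\end{gather*}
By \eqref{bk} and the Cauchy--Schwarz inequality,
$$\|\cE\|_\infty+\ell^{-d}\|\cE\|_1\leq C\gamma^2\big(o(1)+\gamma/t+t^{\frac14}+t\big)=o(\gamma^2).$$
Hence $\cT[\cE]=o(\gamma^2\ell)$ by \eqref{t1}. Finally, $\|U\|_\infty\leq Ct\gamma^2\ell$ and $\|\nabla U\|_\infty\leq C\gamma$. Since $\cT$ commutes with derivatives, \eqref{t2} with exponent $1$ and $L=K$ gives
$$\|\cT[\nabla U+\nabla U^T]\|_\infty\leq Ct\gamma^2\ell\log K+C\gamma/K=o(\gamma^2\ell).$$
This proves \eqref{expansion}.

\emph{Step 4. The mean stress without drift.}
We next show that
\begin{align}\label{stick}
-\cT[\tau_0]=v+o(\gamma^2\ell).
\end{align}
For $z=0$ we have $\frac d{ds}\Gamma(s,X(s))=b+w\cdot\nabla\Gamma$, and $|w\cdot\nabla\Gamma|\leq C\gamma(s)^2/s$. So $\Gamma_0=\Gamma+O(\gamma^2)$, and
$$\Gamma_0^2=\tfrac12\gamma^2\chi^2(x/\ell)+\sum A'\cos(K'x_1)+O(\gamma^3).$$
All terms are supported in $\{|x|\leq\ell\}$. In the sum, $(A',K')$ runs over the pairs $(\frac12A_j^2,2K_j)$ and $(A_jA_{j+1},K_{j+1}\pm K_j)$. At most four of them contribute at each time, and then $K'$ is comparable to $K$.

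The oscillating sum equals $\partial_1J_1-J_2$, where
$$J_1=\sum\frac{A'}{K'}\sin(K'x_1),\qquad J_2=\sum\frac{\partial_1A'}{K'}\sin(K'x_1).$$
We have $|J_1|\leq C\gamma^2/K$, $|\nabla J_1|\leq C\gamma^2$ and $|J_2|\leq C\gamma^2/(K\ell)$. By \eqref{t2} and \eqref{t1}, the oscillating sum and the term $O(\gamma^3)$ contribute at most
$$C\gamma^2K^{-1}\log K+C\gamma^3\ell=o(\gamma^2\ell)$$
to $\cT[\Gamma_0^2S]$. By scaling, the contribution of the first term at the point $x=\ell y$ is
$$\frac{\gamma^2\ell}2\int_0^{t/\ell^2}\big(\cO(a)S*p_{t,a}\big)(y)\,da,\qquad p_{t,a}(y)=\frac{\gamma(s)^2}{\gamma(t)^2}\chi^2\Big(\frac{\ell(t)}{\ell(s)}y\Big),\quad s=t-\ell^2a.$$
The functions $p_{t,a}$ are uniformly bounded and supported in the unit ball. Since $\ell^2/t\to0$, they converge uniformly to $\chi^2$ for each fixed $a$. The $L^\infty_y$ norm of the integrand is at most $C\min\{a^{-1/2},a^{-(d+1)/2}\}$. By dominated convergence and \eqref{Phi}, the integral converges uniformly to $-2V$. Together with \eqref{expansion}, this proves \eqref{stick}.

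\emph{Step 5. The drift removes the mean stress.}
For $0<\delta<\min\{1,\|V\|_\infty\}$ let
$$\cZ_\delta=\{z\in\cZ:\ \|z-v\|_\infty\leq\delta\gamma^2\ell\ \text{ for all }t\}.$$
We claim that, with $C$ independent of $\delta$,
\begin{align}\label{slip}
|\Gamma_z|\leq C(\delta+t)\gamma\qquad\text{for }z\in\cZ_\delta.
\end{align}
By Lemma \ref{plates}, $|v_1|\geq c\gamma^2\ell$ on the support of $A_j$. So $a_j=\partial_tA_j/(K_jv_1)$, extended by zero, is smooth, and
$$|a_j|+t|\partial_ta_j|+\ell|\nabla a_j|\leq\frac{C\gamma}{tK\gamma^2\ell}=Ct\gamma.$$
It follows that
$$\frac d{ds}\sum_ja_j(s,X(s))\sin(K_jX_1(s))=\frac{u_1}{v_1}(s,X(s))\,b(s)+O(\gamma(s)).$$
On the support of $A_j(s,\cdot)$ we have $|u_1/v_1-1|\leq C(\delta+s)$, and $|b(s)|\leq C\gamma(s)/s$. Integration over $(0,t)$ gives \eqref{slip}.

Recall that $\Gamma_z$ is supported in $\{|x|\leq2\ell\}$. From \eqref{H}, \eqref{expansion}, \eqref{stick}, \eqref{slip} and \eqref{t1}, we obtain
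$$\|\cM(z)-v\|_\infty\leq\big(C_0\delta^2+o(1)\big)\gamma^2\ell\qquad\text{for }z\in\cZ_\delta.$$
Fix $\delta$ with $C_0\delta\leq\frac12$, and then take $T$ small. In view of Step 2, $\cM$ maps $\cZ_\delta$ into itself.

\emph{Step 6. The second solution.}
The set $\cZ_\delta$ is convex, and by Fatou's lemma it is closed in the Fr\'echet space $C([0,T];C^1_{loc})$. It contains $-\cT[\tau_0]$, by Step 2 and \eqref{stick}. Its image under $\cM$ is relatively compact, by \eqref{z1}, \eqref{t4}, interpolation and the Arzel\`a--Ascoli theorem.

If $z_j\to z$ in $\cZ_\delta$, the trajectories converge. By \eqref{s1}, $\tau_{z_j}\to\tau_z$ pointwise and boundedly, and the same holds for $H_{z_j}$. Hence $\cM(z_j)\to\cM(z)$ pointwise, and by compactness in $C([0,T];C^1_{loc})$. The Schauder--Tychonoff theorem now gives a solution $z\in\cZ_\delta$ of \eqref{fix}. Then $(u^2,g^2)=(w+z,g_z)$ is a Lipschitz solution, and
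$$\|(u^2-u^1)(t)\|_\infty\geq(\|V\|_\infty-\delta)\gamma^2\ell>0.$$
The bounds \eqref{size} follow from Step 1 and $\beta\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Decompose $F$ by a smooth dyadic partition of unity into pieces $F_\rho$ supported where $|x|\sim\rho$. Only $\rho\leq CT^n$ occurs. By \eqref{Fbound},
$$\|F_\rho\|_{W^{\sigma,q}}\leq C\|F_\rho\|_q^{1-\sigma}\|F_\rho\|_{W^{1,q}}^\sigma\leq C\rho^{\theta/n},\qquad\theta=m(1-2\sigma)+n\Big(\frac dq-\sigma\Big)-1-2\sigma.$$
If $\theta>0$, summation gives $\|F\|_{W^{\sigma,q}}\leq CT^\theta$. When $\sigma<\frac12$, take any $\alpha<\frac12$, $n=2$ and $m$ large. When $\sigma<\frac dq$, take $m=3$, $n$ large and $\alpha=\frac1{n+8}$. In both cases $\theta>0$ and \eqref{beta} holds. It remains to choose $T$ small in Proposition \ref{pro1}.
\end{proof}

The two solutions can be continued for all time.
\begin{coro}
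Let $1\leq p<d$. There is a compactly supported $f\in L^\infty(0,\infty;L^p\cap H^{-1})$ for which \eqref{eq0} has two different global weak solutions with data $(0,\psi_\infty)$, both satisfying the free-energy inequality.
\end{coro}
\begin{proof}
Apply Theorem \ref{th1} with $\sigma=1$ and $q=p$, and set $F=0$ for $t>T$. For $g\geq-1$, both $(1+g)\log(1+g)-g$ and $(1+g)\log^2(1+g)$ are at most $g^2$. So Theorem \ref{th0} applies to each solution at time $T$. On $[0,T]$ we have \eqref{energy}.
\end{proof}

\section{The uniqueness}
In this section $\max\{\frac12,\frac dq\}<\sigma<1$; the case $\sigma=1$ of Theorem \ref{th2} follows by lowering $\sigma$. Note that $q>2$ and $W^{\sigma,q}\subset L^\infty$. We first show that a Lipschitz solution inherits the regularity of its data. We then estimate the difference of two solutions in $H^{-1/2}$.

\begin{prop}\label{pro2}
Under the assumptions of Theorem \ref{th2}, every Lipschitz solution satisfies $\nabla u\in L^q(0,T;W^{\sigma,q})$ and $g\in L^\infty(0,T;W^{\sigma,q}(\cH))$.
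\end{prop}
\begin{proof}
By \eqref{basic}, $g$ is bounded with values in $\cH$. Hence $g\in L^\infty_tL^q_x(\cH)$, and also $\nabla u\in L^q_{t,x}$. For $\epsilon>0$ put
$$I_\epsilon(\phi)=\iint\frac{|\phi(x)-\phi(x')|^q}{(|x-x'|+\epsilon)^{d+\sigma q}}dxdx'.$$
This quantity is finite on $L^q$. Composition with the flow changes it at most by a factor independent of $\epsilon$.

Let $X$ and $X'$ be the trajectories starting at $x$ and $x'$. Applying \eqref{basic} to the difference of the two equations \eqref{path}, we get
$$\|g(t,X(t))-g(t,X'(t))\|^2\leq C\|g_0(x)-g_0(x')\|^2+C\int_0^t|\nabla u(s,X(s))-\nabla u(s,X'(s))|^2ds.$$
Since $q>2$, it follows that $I_\epsilon(g(t))\leq C+C\int_0^tI_\epsilon(\nabla u)ds$.

On the other hand $u=e^{\nu t\Delta}u_0+\cT[\tau+F-u\otimes u]$, where $u\otimes u\in L^\infty_tW^{1,q}$. The $L^q_{t,x}$ bound for $\nabla\cT$, applied to differences of translates, gives
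$$\int_0^tI_\epsilon(\nabla u)ds\leq C+C\int_0^tI_\epsilon(g)ds.$$
The constants do not depend on $\epsilon$. We apply Gronwall's inequality and let $\epsilon\to0$.
\end{proof}

Let $\Lambda=1+\sqrt{-\Delta}$ and $\|\phi\|_\pm=\|\Lambda^{\pm1/2}\phi\|_2$. We write $(\cdot,\cdot)$ for the scalar product of $L^2$ or $L^2(\cH)$. The next lemma holds on $\R^d$ and on $\T^2$, and the factors may be scalar or $\cH$-valued.

\begin{lemm}\label{product}
We have $\|a\phi\|_\pm\leq C\min\{\|a\|_{W^{\sigma,q}},\|a\|_{W^{1,\infty}}\}\|\phi\|_\pm$. If $u\in W^{1,\infty}$ is divergence free and $y\in L^2$, then $|(u\cdot\nabla y,\Lambda^{-1}y)|\leq C\|\nabla u\|_\infty\|y\|_-^2$.
\end{lemm}
\begin{proof}
By duality it suffices to treat $\|\cdot\|_+$. The Lipschitz case follows by interpolation between $L^2$ and $H^1$. For the other case let
$$q_1=\max\{q,2d\},\qquad\sigma_1=\sigma-\frac dq+\frac d{q_1},\qquad\frac1{q_2}=\frac12-\frac1{q_1}.$$
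Then $\sigma_1>\frac12$, $W^{\sigma,q}\subset W^{\sigma_1,q_1}$ and $H^{1/2}\subset L^{q_2}$. With $\delta_\xi\phi=\phi(\cdot+\xi)-\phi$, we obtain
$$\|\delta_\xi(a\phi)\|_2\leq\|a\|_\infty\|\delta_\xi\phi\|_2+C|\xi|^{\sigma_1}\|a\|_{W^{\sigma,q}}\|\phi\|_+.$$
Squaring and integrating against $|\xi|^{-d-1}d\xi$ over $|\xi|\leq1$ proves the product estimate.

For the second estimate put $\phi=\Lambda^{-1}y\in H^1$. Then $(u\cdot\nabla y,\phi)=-(\sqrt{-\Delta}\,\phi,u\cdot\nabla\phi)$. By the double integral formula for $\sqrt{-\Delta}$ and integration by parts, this is a constant multiple of
$$\iint|\phi(x)-\phi(x')|^2\,\frac{(u(x)-u(x'))\cdot(x-x')}{|x-x'|^{d+3}}dx'dx,$$
where $x'$ ranges over $\R^d$. The integral is bounded by $C\|\nabla u\|_\infty\|\phi\|_+^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $(u^i,g^i)$ be two Lipschitz solutions. The differences $z=u^1-u^2$ and $y=g^1-g^2$ satisfy
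\begin{align*}
z_t-\nu\Delta z&=\mathbb P\dv\big(\langle h,y\rangle-z\otimes u^1-u^2\otimes z\big),\\
y_t+u^1\cdot\nabla y+\cL y&=\nabla z:h+\cB_{\nabla u^1}y+\cB_{\nabla z}g^2-\dv(zg^2).
\end{align*}
We test these equations with $\Lambda^{-1}z$ and $\Lambda^{-1}y$. The latter is admissible since $\Lambda^{-1}y\in L^2_tH^1(\cV)$ and $y_t\in L^2_tH^{-1}(\cV')$. Put
$$J=(\langle h,y\rangle,\Lambda^{-1}\nabla z),\quad M_1=\|u^1\|_{W^{1,\infty}}+\|u^2\|_{W^{1,\infty}}+\|\nabla u^1\|_{W^{\sigma,q}},\quad M_2=\|g^2\|_{W^{\sigma,q}(\cH)}.$$
Lemma \ref{product} gives
\begin{align}
\frac12\frac d{dt}\|z\|_-^2+\nu\|\nabla z\|_-^2&\leq-J+CM_1\|z\|_-\|\nabla z\|_-,\label{d1}\\
\frac12\frac d{dt}\|y\|_-^2+\|\nabla_Ry\|_-^2&\leq J+CM_1\|y\|_-\big(\|y\|_-+\|\nabla_Ry\|_-\big)\label{d2}\\
&\quad+CM_2\big(\|\nabla z\|_-\|\nabla_Ry\|_-+\|z\|_+\|y\|_-\big).\notag
\end{align}
Here $|J|\leq C\|y\|_-\|\nabla z\|_-$ and $\|z\|_+\leq\|z\|_-+\|\nabla z\|_-$. By Proposition \ref{pro2}, $M_1\in L^2(0,T)$ and $M_2\in L^\infty(0,T)$. We multiply \eqref{d1} by a large constant $L$, depending on $\nu$ and $\sup M_2$, and add \eqref{d2}. Young's inequality then yields
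$$\frac d{dt}\big(L\|z\|_-^2+\|y\|_-^2\big)\leq C(1+M_1^2)\big(L\|z\|_-^2+\|y\|_-^2\big).$$
Hence $z=0$ and $y=0$.
\end{proof}

\section{The large time behavior}
We now work on $\T^2$. The first part of Theorem \ref{th3} follows from the estimates just obtained.

\begin{proof}[Proof of Theorem \ref{th3}(i)]
Take $q=4$ and $\frac12<\sigma<\alpha$. Then $C^\alpha\subset W^{\sigma,q}$, so \eqref{d1} and \eqref{d2} hold with $M_1+M_2\leq C\ep$. When they are added, $J$ cancels. Since $z$ has mean zero, $\|z\|_+\leq C\|\nabla z\|_-$, and Lemma \ref{Poincare} gives $\|y\|_-\leq C\|\nabla_Ry\|_-$. For small $\ep$ the right-hand side is absorbed, and $\|z\|_-^2+\|y\|_-^2$ decays exponentially. Interpolation with \eqref{small} finishes the proof.
\end{proof}

For the second part we need Lemma \ref{stress} with an infinite past. From now on $\kappa(s)$, $s\geq0$, denotes the velocity gradient at time $-s$. Put
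$$|\kappa|_*^2=\int_0^\infty e^{-\mu s}|\kappa(s)|^2ds,\qquad S_0=\mathrm{diag}(-1,1).$$
Recall that $S=\frac12G(0)S_0$ when $d=2$.

\begin{lemm}\label{steady}
There is $\epsilon_0\in(0,\mu/4)$ such that, for $\sup|\kappa|\leq\epsilon_0$, equation \eqref{path} has a unique bounded solution on $(-\infty,0]$ with $\langle g,1\rangle=0$. It satisfies $1+g\geq0$. Let $g[\kappa]$ and $\cN[\kappa]$ now denote the values at time $0$. If $|\kappa|,|\tilde\kappa|,|b|\leq\epsilon\leq\epsilon_0$ on $(0,\infty)$, then
\begin{gather}
\|g[\kappa]-g[\tilde\kappa]\|\leq C|\kappa-\tilde\kappa|_*,\qquad|\cN[\kappa]-\cN[\tilde\kappa]|\leq C\epsilon|\kappa-\tilde\kappa|_*,\label{n1}\\
\cN[bE]=S_0\int_0^\infty G(s')b(s')\int_0^{s'}b(s)\,ds\,ds'+O(\epsilon^3).\label{n2}
\end{gather}
\end{lemm}
\begin{proof}
For small $\epsilon_0$ and $\langle y,1\rangle=0$, inequality \eqref{basic} and Lemma \ref{Poincare} give
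$$\frac d{dt}\|y\|^2+4\mu\|y\|^2\leq C(\|y_0\|^2+\|Y\|^2).$$
This implies uniqueness. It also implies that the solutions started from $0$ at time $-T$ converge as $T\to\infty$, which gives existence and $1+g\geq0$.

We use the same inequality with the choices of $y_0$ and $Y$ made in Lemma \ref{stress}. At all times, $\|g\|$, $\|g-g_1\|$ and $\|g-g_1-g_2\|$ are bounded by $C\epsilon$, $C\epsilon^2$ and $C\epsilon^3$ respectively. Then \eqref{n2} follows from \eqref{Q} and \eqref{LM}. Similarly $\|(g-\tilde g)(-s)\|^2\leq Ce^{\mu s}|\kappa-\tilde\kappa|_*^2$, and therefore
$$|\cN[\kappa]-\cN[\tilde\kappa]|^2\leq C\epsilon^2\int_0^\infty e^{-4\mu s}\big(|(\kappa-\tilde\kappa)(s)|^2+\|(g-\tilde g)(-s)\|^2\big)ds\leq C\epsilon^2|\kappa-\tilde\kappa|_*^2.$$
This proves \eqref{n1}.
\end{proof}

Theorem \ref{th3}(ii) is obtained by taking $K$ large in the next proposition.

\begin{prop}\label{pro3}
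Let $0<\alpha<\frac12$. For every large integer $K$ there are $F\in C^\infty(\T^2)$ and two steady solutions of \eqref{eq1}, with different velocities of mean zero, such that
$$\|F\|_{C^\alpha}+\|u^i\|_{C^{1,\alpha}}+\|g^i\|_{C^\alpha(\cH)}\leq CK^{\alpha-\frac12},\qquad i=1,2.$$
\end{prop}
\begin{proof}
Over an infinite time the linear part of the stress is no longer small compared with the viscous stress. We begin by inverting it along trajectories.

\emph{Step 1. The linear part.}
Let $u\in C^{1,\alpha}(\T^2)$, not necessarily divergence free, with $\|\nabla u\|_\infty\leq\epsilon_0$. Let $X_s$ be the flow of $-u$. By Gronwall's inequality,
\begin{align}\label{flow}
|\nabla X_s|\leq Ce^{\epsilon_0s},\qquad[\nabla X_s]_\alpha\leq Cse^{2\epsilon_0s}[\nabla u]_\alpha.
\end{align}
For an integrable kernel $p$ write $p_u\phi=\int_0^\infty p(s)\,\phi\circ X_s\,ds$. Composition of these operators corresponds to convolution of the kernels. Define
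$$r(s)=\nu^{-1}\langle h_{12},e^{-s\cL'}h_{12}\rangle,\qquad\cL'=\cL+\nu^{-1}\langle\cdot,h_{12}\rangle h_{12}.$$
Then $|r(s)|\leq Ce^{-8\mu s}$, and Duhamel's formula gives $\nu r+G*r=G$. Consequently
\begin{align}\label{inverse}
(\nu+G_u)^{-1}=\nu^{-1}(1-r_u).
\end{align}

Let $W\in C^{1,\alpha}$ with $\|\nabla W\|_\infty$ small. By \eqref{flow}, for a suitable constant $C_1$ the map $u\mapsto\nu^{-1}(W-r_uW)$ preserves the set
\begin{align}\label{uW}
\|u\|_\infty\leq C_1\|W\|_\infty,\qquad\|\nabla u\|_\infty\leq C_1\|\nabla W\|_\infty,\qquad[\nabla u]_\alpha\leq C_1[\nabla W]_\alpha.
\end{align}
This set is complete for the supremum norm, and in that norm the map has Lipschitz constant $C\|\nabla W\|_\infty<\frac12$. So there is a unique $u=u[W]$ in \eqref{uW} with
$$\nu u+G_uu=W.$$
It depends continuously on $W$ in the supremum norm. By interpolation it does so in $C^1$ as well, when $W$ stays bounded in $C^{1,\alpha}$.

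With $\kappa(s)=\nabla u(X_sx)$, define the fields $\cN=\cN[\kappa]$ and
\begin{align}\label{C}
\cC=\nabla(G_uu)-G_u\nabla u=-\int_0^\infty G(s)\int_0^s\kappa(s)\kappa(s')\nabla X_{s'}\,ds'ds.
\end{align}
By \eqref{n1} and \eqref{flow},
\begin{align}\label{quad}
\|g[\kappa]\|_{C^\alpha(\cH)}\leq C\|\nabla u\|_{C^\alpha},\qquad\|\cN\|_{C^\alpha}+\|\cC\|_{C^\alpha}\leq C\|\nabla u\|_\infty\|\nabla u\|_{C^\alpha}.
\end{align}

\emph{Step 2. The force.}
Let $\hat G(\omega)=\int_0^\infty G(s)e^{-i\omega s}ds$, and define $\hat r$ in the same way. Then $(\nu+\hat G)^{-1}=\nu^{-1}(1-\hat r)$ is smooth and bounded. The function
$$N(\omega)=\frac1{2|\nu+\hat G(\omega)|^2}\int_0^\infty G(s)\frac{\sin\omega s}\omega ds$$
is smooth and even, with $N(0)>0$ and $N(\omega)\to0$ as $|\omega|\to\infty$.

The operators $\cT_0=(-\Delta)^{-1}\mathbb P\dv$ and $\nabla\Delta^{-1}$, defined to vanish on constants, have integrable kernels and map $C^\alpha$ to $C^{1,\alpha}$. Near the origin, the kernel of $\cT_0$ differs from the planar one by a smooth function. For $\chi$ as in Lemma \ref{plates} and $|x|\leq\ell\ll1$, we therefore have
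$$-\cT_0[\chi^2(\cdot/\ell)S_0](x)=c\ell\,V(x/\ell)+O(\ell^2),\qquad c>0.$$
Fix a small $\ell$ and denote the periodic extension of $\chi(\cdot/\ell)$ again by $\chi$. Then the field $V^*=-N(0)\cT_0[\chi^2S_0]$ satisfies $|V_1^*|\geq2\delta^*$ on $\supp\chi$, for some $\delta^*>0$.

Let $\lambda\geq1$ be a constant to be fixed in Step 4. Put
$$\gamma=\sqrt{\lambda/K},\qquad w=-\gamma K^{-2}\nabla^\perp(\chi\cos Kx_1),\qquad F=-\nabla w-\gamma^2N(0)\chi^2S_0.$$
For a field $Z$ let $u=u[w+Z]$ and
$$\cM(Z)=\cT_0\big[\cN-\gamma^2N(0)\chi^2S_0-\cC-\cC^T-u\otimes u\big]+\nabla\Delta^{-1}\tr\cC.$$

We check that a fixed point of $\cM$ gives a steady solution. Taking the divergence of $\nu u+G_uu=w+Z$ and using \eqref{C}, we see that $(\nu+G_u)\dv u$ is constant. By \eqref{inverse}, $\dv u$ is constant, hence zero. Then $X_s$ preserves measure, so $\int(w+Z)dx=0$ implies $\int u\,dx=0$. The function $g(x)=g[\kappa]$ solves the steady Fokker--Planck equation, and it belongs to $L^2(\cV)$ by \eqref{basic}. As in \eqref{split},
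$$\tau\simeq\nabla(G_uu)+\nabla(G_uu)^T+\cN-\cC-\cC^T.$$
Therefore
$$\mathbb P\big(\nu\Delta u+\dv(\tau-u\otimes u)\big)=\mathbb P\Delta(w+Z)+\mathbb P\dv(\cN-\cC-\cC^T-u\otimes u)=-\mathbb P\dv F,$$
which is the momentum equation.

\emph{Step 3. The limit $K\to\infty$.}
Fix $\alpha'\in(\alpha,\frac12)$, and consider all $Z$ with
\begin{align}\label{Zset}
\|Z\|_\infty\leq(\|V^*\|_\infty+\delta^*)\gamma^2,\qquad\|Z\|_{C^{1,\alpha}}\leq\gamma^2K^{\alpha'}.
\end{align}
In this step constants may depend on $\lambda$, and $o(\cdot)$ refers to $K\to\infty$, uniformly in $x$ and $Z$. For $W=w+Z$ we have
$$W=Z+O(\gamma^3),\qquad\nabla W=\gamma\chi\cos(Kx_1)E+o(\gamma),\qquad[\nabla W]_\alpha\leq C\gamma K^\alpha.$$
By \eqref{uW}, $|u|\leq C\gamma^2$, $|\nabla u|\leq C\gamma$ and $[\nabla u]_\alpha\leq C\gamma K^\alpha$. By \eqref{quad}, $\|\cM(Z)\|_{C^{1,\alpha}}\leq C\gamma^2K^\alpha$. Thus $\cM(Z)$ satisfies the second condition in \eqref{Zset} for large $K$.

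Next, $X_sx=x-su(x)+O(\gamma^3s^2)$ and $W(X_sx)=W(x)+O(\gamma^3s)$. With $\bar\nu=\nu+\hat G(0)$, formula \eqref{inverse} gives
$$\omega(x):=Ku_1(x)=\frac{\lambda Z_1(x)}{\bar\nu\gamma^2}+O(\gamma),\qquad\nabla u=\frac\gamma\nu(1-r_u)(\chi\cos Kx_1)\,E+o(\gamma).$$
Since $E^2=0$, the second relation and \eqref{C} imply $\cC=o(\gamma^2)$. The value of $\chi\cos Kx_1$ at $X_sx$ is $\chi(x)\cos(Kx_1-\omega s)+O(\gamma(1+s^2))$. It follows that
$$\kappa(s)=\gamma\chi(x)\,\mathrm{Re}\Big(\frac{e^{i(Kx_1-\omega s)}}{\nu+\hat G(\omega)}\Big)E+(1+s^2)\,o(\gamma).$$
Inserting this into \eqref{n1} and \eqref{n2}, we obtain
$$\cN=\gamma^2\chi^2\Big(N(\omega)+\mathrm{Re}\big(\tilde N(\omega)e^{2iKx_1}\big)\Big)S_0+o(\gamma^2)$$
with a smooth function $\tilde N$.

The amplitude $a=\chi^2\tilde N(\omega)$ is bounded, and $|\nabla a|\leq CK\gamma$. Hence
$$ae^{2iKx_1}=\partial_1\Big(\frac{ae^{2iKx_1}}{2iK}\Big)+O(\gamma).$$
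Approximating the kernel of $\cT_0$ in $L^1$ by smooth functions, we deduce that $\cT_0[ae^{2iKx_1}S_0]=o(1)$. We have proved that
\begin{align}\label{limit}
\gamma^{-2}\cM(Z)=\cM_0(\gamma^{-2}Z)+o(1),\qquad\cM_0(Y)=\cT_0\big[\chi^2\big(N(\lambda Y_1/\bar\nu)-N(0)\big)S_0\big].
\end{align}

\emph{Step 4. Two fixed points.}
If $\|Y-V^*\|_\infty\leq\delta^*$, then $|Y_1|\geq\delta^*$ on $\supp\chi$. With $C$ independent of $\lambda$, this gives
$$\|\cM_0(Y)-V^*\|_\infty\leq C\sup_{|\omega|\geq\lambda\delta^*/\bar\nu}|N(\omega)|.$$
We fix $\lambda$ so that the right-hand side is at most $\delta^*/2$. Since $N$ is smooth and even, $\|\cM_0(Y)\|_\infty\leq C\lambda^2\|Y\|_\infty^2$. So there is $\delta\in(0,\delta^*)$ such that $\|\cM_0(Y)\|_\infty\leq\delta/2$ whenever $\|Y\|_\infty\leq\delta$.

Consider the two sets of fields $Z$ satisfying \eqref{Zset} and, respectively,
$$\|\gamma^{-2}Z\|_\infty\leq\delta\qquad\text{or}\qquad\|\gamma^{-2}Z-V^*\|_\infty\leq\delta^*.$$
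They are disjoint, convex and compact in $C^1$. For large $K$ they contain $0$ and $\gamma^2V^*$, and by \eqref{limit} each is invariant under $\cM$. By Step 1 and \eqref{n1}, $\cM$ is continuous on them in the supremum norm, hence in $C^1$. Schauder's theorem gives a fixed point in each set. The two velocities differ, because $u$ determines $Z=\nu u+G_uu-w$. The stated bounds follow from \eqref{uW}, \eqref{quad} and $\gamma K^\alpha=\sqrt\lambda\,K^{\alpha-1/2}$.
\end{proof}

\begin{rema}
The constructions in Propositions \ref{pro1} and \ref{pro3} use the constitutive law only through \eqref{split}, Lemmas \ref{stress} and \ref{steady}, and the exponential decay of $G$ and $r$. For the Oldroyd-B law
$$\tau'+\tau=\kappa+\kappa^T+\kappa\tau+\tau\kappa^T,$$
these facts follow from Duhamel's formula, with $G(t)=e^{-t}$, $r(t)=\nu^{-1}e^{-(1+1/\nu)t}$ and $Q(a,a')=2e^{-a-a'}e_2\otimes e_2$. So Theorem \ref{th1} and Theorem \ref{th3}(ii) also hold for the Oldroyd-B model, with $\tau$ in place of $g$.
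\end{rema}

\phantomsection
\addcontentsline{toc}{section}{\refname}
\end{document}
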